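\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Le}{\mathrm{Le}}

\begin{document}

\title[Transverse instability of planar fronts]{Transverse instability of planar fronts in cubic autocatalysis and in flames with finite activation energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the slowest planar front of cubic autocatalysis is transversely unstable when the ratio of the diffusivities is at least $(1+\sqrt{13})/2=2.3027\ldots$. The threshold found numerically in the 1990s is $2.300$. This is a case of an explicit criterion which also covers Arrhenius flames with finite activation energy, and which reduces to Sivashinsky's criterion in the high activation energy limit. Under the same criterion, non-planar traveling fronts bifurcate from the planar one.
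\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the reaction-diffusion system
\begin{equation}\label{RD}
\left\{\begin{array}{l}
A_t=\delta\,\Delta A-A\,f(B),\\[2pt]
B_t=\Delta B+A\,f(B),
\end{array}\right.\qquad (x,y)\in\R^2 .
\end{equation}
When $f(B)=B^n$, the unknowns are the concentrations of the reactant and of the autocatalyst in the reaction $\mathrm A+n\mathrm B\to(n+1)\mathrm B$. The case $n=2$ is called cubic autocatalysis. In combustion, \eqref{RD} is the thermo-diffusive model: $A$ is the mass fraction of fuel, $B$ is the temperature and $\Le=1/\delta$ is the Lewis number. Throughout, we take $\delta\ge1$ and make the following assumptions.
\begin{enumerate}
\item[(H1)] $f\in C^{1,\alpha}_{loc}(\R)$ for some $\alpha\in(0,1]$. There is $\theta\in[0,1)$ such that $f=0$ in $(-\infty,\theta]$, while $f$ is positive and of class $C^2$ in $(\theta,+\infty)$.
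\item[(H2)] The function $N(s):=sf'(s)/f(s)$ is nonincreasing in $(\theta,1]$, and $n:=N(1)>1$.
\end{enumerate}
The number $n=f'(1)/f(1)$ is the reaction order, or the Zeldovich number. Examples are $f(s)=s_+^n$ and the Arrhenius law $f(s)=e^{-n/s}$, $s>0$. An Arrhenius law with positive ambient temperature and a cut-off, $f(s)=(1-\theta/s)^2e^{-E/(T_0+s)}$ for $s>\theta$, is also allowed if $0<T_0\le\theta$, $E>0$ and $N(1)>1$.

A \emph{planar front} with speed $c>0$ is a solution $(a,b)(x-ct)$ of \eqref{RD} with positive profiles satisfying
\begin{equation}\label{TW}
\delta a''+ca'=af(b)=-b''-cb',\qquad (a,b)(-\infty)=(0,1),\quad (a,b)(+\infty)=(1,0).
\end{equation}
We call it \emph{steep} if $b$ decays exponentially at $+\infty$. If $\theta>0$, planar fronts exist \cite{BNS} and all of them are steep. If $\theta=0$, there is a slowest planar front, and it is steep (Lemma~\ref{lem:exist}).

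Perturbations $e^{\lambda t}\cos(\kappa y)\,(u,v)(x-ct)$ of a planar front lead to the eigenvalue problem
\begin{equation}\label{EV}
\left\{\begin{array}{l}
\delta u''+cu'-f(b)\,u-af'(b)\,v=(\lambda+\delta\kappa^2)\,u,\\[2pt]
v''+cv'+f(b)\,u+af'(b)\,v=(\lambda+\kappa^2)\,v.
\end{array}\right.
\end{equation}
For $\kappa=\lambda=0$ it is solved by $(a',b')$. We shall see that, for a steep front, this solution continues to a branch of real eigenvalues
\begin{equation}\label{defD}
\lambda(\kappa)=-D\,\kappa^2+O(\kappa^4)\quad\hbox{as }\kappa\to0 .
\end{equation}
The number $D$ is the transverse, or Markstein, diffusivity of the front. It equals $1$ when $\delta=1$, and long wrinkles of the front grow when it is negative.

The main result is an explicit condition for this to happen.

\begin{theorem}\label{th:main}
Let $\delta>1$. Every steep front satisfies
\begin{equation}\label{Dbound}
D<\frac{2(n+1)-n(n-1)\,\delta(\delta-1)}{4+2(n-1)\delta}.
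\end{equation}
In particular, $D<0$ if
\begin{equation}\label{crit}
\delta(\delta-1)\ge\frac{2(n+1)}{n(n-1)} .
\end{equation}
Whenever $D<0$, the following holds for all small $\kappa>0$.
\begin{enumerate}
\item[(i)] Problem \eqref{EV} has a positive eigenvalue, with an eigenfunction which decays exponentially at $\pm\infty$.
\item[(ii)] System \eqref{RD} has a nonnegative solution, defined for $t\le0$ and $2\pi/\kappa$-periodic in $y$, which depends on $y$ at $t=0$ and satisfies
$$\sup_{x,y}\big|(A,B)(t,x,y)-(a,b)(x-ct)\big|\to0\quad\hbox{as }t\to-\infty.$$
\end{enumerate}
\end{theorem}

Part (ii) is a nonlinear instability statement: arbitrarily small perturbations of the front reach a fixed distance from the set of all planar states. For power laws, condition \eqref{crit} is close to optimal.

\begin{theorem}\label{th:power}
Let $f(s)=s_+^n$. Every steep front has $D>0$ if $1\le\delta\le1+2/n$. For $n=2$, every steep front has
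$$D>0\ \hbox{ if }\ 1\le\delta\le2.24,\qquad D<0\ \hbox{ if }\ \delta\ge\frac{1+\sqrt{13}}2=2.3027\ldots$$
\end{theorem}

The instability is accompanied by cellular fronts.

\begin{theorem}\label{th:cell}
Let $(a,b)$ be a steep front with speed $c$ and $D<0$. There is a sequence of positive solutions $(A_j,B_j)(x-c_jt,y)$ of \eqref{RD} which depend on $y$, are periodic in $y$, and have the limits in \eqref{TW} uniformly in $y$. As $j\to+\infty$, one has $c_j\to c$ and $(A_j,B_j)\to(a,b)$ uniformly, and the periods converge to a positive finite limit.
\end{theorem}

The lateral instability of cubic autocatalysis was found in simulations by Horv\'ath, Petrov, Scott and Showalter \cite{HPSS}, and then observed in experiments \cite{HS}. In \cite{HPSS} the threshold was estimated as $2.9$ by simulation and as $2$ by a thin-front approximation. Malevanets, Careta and Kapral \cite{MCK} computed the value $2.300$; see also \cite{THS}. Existence and speeds of the planar fronts are studied in \cite{BN,CQ,FG,M}. To our knowledge, their transverse instability had not been proved for any value of $\delta$.

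For flames, the instability was predicted by formal asymptotics as $n\to+\infty$ \cite{BZI,S}, and Sivashinsky's criterion is $n(1-\Le)>2$. For comparison, \eqref{crit} reads
$$n\,(1-\Le)\ge2\,\Le^2\,\frac{n+1}{n-1}.$$
The closest rigorous work is that of Glangetas and Roquejoffre \cite{GR}, who proved the bifurcation of cellular flames for high activation energy and Lewis number close to $1$. Instability is also known for the limiting free boundary problem \cite{BL} and for step function kinetics \cite{ABLZ,KPV}, where the front is explicit. Criteria for singularly perturbed bistable systems are derived in \cite{CDLOR}. Kowalczyk, Perthame and Vauchelet \cite[Section~5]{KPV} expect the instability to persist for other nonlinearities, and point out the lack of a method to treat them. The theorems above require neither a small parameter nor an explicit front.

It is classical that $D$ is a quotient of two integrals involving the adjoint translation mode \cite{K,MCK}. The difficulty is that neither this mode nor the front is known, and that \eqref{RD} has no comparison principle. We show that the derivative of the first component of the adjoint mode is positive, and that its logarithmic derivative is at most that of $e^{cz}\int_0^{b(z)}f$. The integrals against this last function are then controlled by an exact identity. Both steps use Pohozaev functions, of the kind introduced for radial solutions of $\Delta u+K(|x|)u^p=0$; see Yanagida and Yotsutani \cite{YY}.

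\begin{remark}
We do not determine the sign of $D$ for $n=2$ and $2.24<\delta<(1+\sqrt{13})/2$. Also, $D>0$ only says that the branch \eqref{defD} is damped for small $\kappa\neq0$. No claim is made about the rest of the spectrum in that case.
\end{remark}

\noindent{\bf Outline of the paper.} Section~\ref{sec2} collects the properties of steep fronts, including the Pohozaev inequalities. Theorem~\ref{th:main} is proved in Section~\ref{sec3}. Power laws are treated in Section~\ref{sec4}, and the cellular fronts are constructed in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

The change of variables $(t,x,y)\mapsto(c^2t,cx,cy)$ turns the speed into $1$ and $f$ into $c^{-2}f$. It changes neither $N$ nor $D$. We therefore take $c=1$ and write $z=x-t$. For $\theta<s\le1$, set
$$F(s)=\int_0^sf,\qquad \ell(s)=\frac{F(s)}{f(s)}=s\int_0^1\frac{f(\tau s)}{f(s)}\,d\tau .$$
The last integrand equals $\exp(-\int_\tau^1N(\tau's)\,d\tau'/\tau')$ if $\tau s>\theta$, and $0$ otherwise. By (H2), it is nondecreasing in $s$ and at most $\tau^n$. Hence
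\begin{equation}\label{ell}
\ell(s)\le\frac{s}{n+1}\qquad\hbox{and}\qquad \ell'(s)\ge\frac{\ell(s)}s .
\end{equation}
When no argument is shown, $f,f',F,\ell,\ell'$ and $N$ are evaluated at $b(z)$. Integrals without limits are taken over $\R$ with respect to $z$.

\subsection{Steep fronts}

For any planar front, $a'$ and $b'$ vanish at $\pm\infty$ by interior estimates. Put $\sigma=-b'$ and $p=\delta a'+a$. Integration of \eqref{TW} gives
\begin{equation}\label{rep}
\sigma(z)=\int_0^{\infty}e^{-s}(af)(z-s)\,ds>0,\qquad \delta a'(z)=\int_0^{\infty}e^{-s/\delta}(af)(z-s)\,ds>0,
\end{equation}
and
\begin{equation}\label{ODE}
\delta a'=p-a,\qquad b'=1-p-b,\qquad p'=af .
\end{equation}
Thus $0<a,b<1$, $a<p\le1$ and $\sigma\le b$. Define
$$\bar a(z)=\int_0^\infty e^{-s}a(z-s)\,ds\in(0,a(z)),\qquad\hbox{so that }\ \bar a'+\bar a=a .$$
Both $\delta a+b-1$ and $(\delta-1)\bar a$ are bounded solutions of $X'+X=(\delta-1)a$. Therefore
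\begin{equation}\label{abar}
\delta a+b-1=(\delta-1)\,\bar a,\qquad \delta a'-\sigma=1-a-b=(\delta-1)(a-\bar a).
\end{equation}

The next lemma is a shooting argument in the spirit of \cite{BN,FG,M}.

\begin{lemma}\label{lem:exist}
If $\theta=0$, the set of speeds of planar fronts has a positive minimum, and the corresponding front is steep.
\end{lemma}

\begin{proof}
Consider \eqref{ODE} with $\Lambda f$ in place of $f$, where $\Lambda=c^{-2}$. The equilibrium $(a,b,p)=(0,1,0)$ has the eigenvalues $w$, $-w-1/\delta$ and $-1$, where $w>0$ solves $\delta w^2+w=\Lambda f(1)$. The branch of its unstable manifold on which $a>0$ is a global orbit. Along it, $a'>0$, $\sigma>0$ and $p'\ge0$. If $p\le1$ on this orbit, then $(a,b)\to(p_\infty,1-p_\infty)$ with $f(1-p_\infty)=0$, so $p_\infty=1$. Hence the orbit is a front if and only if $p\le1$ on it. The set $\mathcal S$ of such $\Lambda$ is thus closed in $(0,+\infty)$. It is bounded, because multiplying $\sigma'+\sigma=\Lambda af$ by $\sigma$ and using $\delta a\ge1-b$ yields
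$$\frac\Lambda\delta\int_0^1(1-s)f(s)\,ds\le\int\sigma^2\le\int b\,\sigma=\frac12 .$$

Suppose that, at some point of the orbit,
\begin{equation}\label{trap}
2\sigma<b\qquad\hbox{and}\qquad4\Lambda f(b)<b .
\end{equation}
Since $f(s)/s$ is increasing in $(0,1]$, at a first later point with $2\sigma=b$ we would have $a<p<1$ and $(2\sigma-b)'=2\Lambda af-b/2<0$, which is impossible. So $p=1-b+\sigma<1$ everywhere and $\Lambda\in\mathcal S$. The existence of a point satisfying \eqref{trap} is an open condition on $\Lambda$, and it holds for small $\Lambda$. Therefore $\max\mathcal S$ exists, and \eqref{trap} holds at no point of the corresponding front. As $f'(0)=0$, this front satisfies $2\sigma\ge b$ for large $z$, and so it is steep.
\end{proof}

From now on, $(a,b)$ is a steep front with speed $1$, and $w>0$ solves $\delta w^2+w=f(1)$. As $z\to-\infty$, each of $a$, $a'$, $1-b$ and $\sigma$ is equivalent to a positive multiple of $e^{wz}$. At $+\infty$ we have $f\le Cb^{1+\alpha}$. By \eqref{rep}, a bound $b=O(e^{-\gamma z})$ then improves to $b=O(e^{-\gamma'z})$ for every $\gamma'<\min\{1,(1+\alpha)\gamma\}$. After finitely many steps, $e^zaf$ is integrable. Consequently, $e^z\sigma$ and $e^zb$ have a positive finite limit at $+\infty$, and
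\begin{equation}\label{tail}
a'=O(e^{-z/\delta}),\qquad f/\sigma=O(e^{-\alpha z}),\qquad f'=O(e^{-\alpha z})\qquad\hbox{as }z\to+\infty .
\end{equation}
Let $I=(-\infty,Z)$ be the set where $b>\theta$. If $\theta=0$, then $Z=+\infty$. If $\theta>0$, then $f=0$, $p=1$ and $\sigma=b$ in $[Z,+\infty)$.

\subsection{Two Pohozaev functions}

We shall use the notation
$$q=\frac{a'}a,\qquad r=\frac\sigma b,\qquad k=\frac{af}\sigma,\qquad \rho=\frac{\bar af}\sigma-1+r,\qquad \phi_0=e^zF .$$

\begin{lemma}\label{lem:poho}
One has $q'<0$ in $\R$, and $r'/r\ge\rho>0$ in $I$. Moreover,
\begin{equation}\label{q0}
\int_Ia'\phi_0\ge\frac{n-1}2\int_Ia\,\phi_0 .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $\delta(q'+q^2)+q=f$ gives $\delta\,(e^{z/\delta}a^2q')'=-e^{z/\delta}a^2f'\sigma$. The right-hand side is nonpositive, and negative in $I$. Since $a^2q'=aa''-a'^2$ vanishes at $-\infty$, we get $q'<0$. Hence $a(z-s)/a(z)$ is increasing in $z$ for each $s>0$, and so is $\bar a/a$.

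Next, introduce
$$P=e^z\big(2aF-\sigma(b-\sigma)\big),\qquad Q=e^z\big(\bar a\,bf-\sigma(b-\sigma)\big)=e^zb\,\sigma\rho .$$
Both functions tend to $0$ at the two ends of $I$. From $\sigma'=af-\sigma$ we obtain
\begin{equation}\label{PQ}
P'=e^z\big(2a'F+2aF-abf\big),\qquad Q'=e^z\sigma af\,\Big(2-(N+1)\,\frac{\bar a}a\Big).
\end{equation}
The last factor is strictly decreasing in $z$. It must therefore change sign once, from positive to negative, whence $Q>0$ in $I$. Thus $r'/r=k-1+r\ge\rho>0$. Finally, \eqref{q0} follows from $\int_IP'=0$ and $bf\ge(n+1)F$.
\end{proof}

\subsection{The linearized operator}

Fix $0<\eta<\frac14\min\{w,1/\delta\}$. Let $\cY$ be the Banach space of continuous functions $v$ on $\R$ such that $e^{\eta z}v$ is bounded. For $0<\vartheta\le1$, define
$$L_\vartheta(u,v)=\big(\delta u''+u'-fu-\vartheta af'v,\ \ v''+v'+fu+\vartheta af'v\big)$$
on the domain $\mathcal D=\{U:\ U,U',U''\in\cY^2\}$. Write $L=L_1$, $\mathsf M=\mathrm{diag}(\delta,1)$ and $U_0=(a',b')\in\ker L$. Problem \eqref{EV} becomes $(L-\kappa^2\mathsf M)U=\lambda U$. The values $\vartheta<1$ are only needed in Section~\ref{sec5}.

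\begin{lemma}\label{lem:fred}
The operator $L:\mathcal D\to\cY^2$ is Fredholm of index $0$, and $\ker L=\R U_0$. Any nonzero $(u,v)\in\ker L_\vartheta$ can be normalized so that $v/b'\to1$ and $(v/b')'\to0$ at $-\infty$.
\end{lemma}

\begin{proof}
An ordinary differential operator with hyperbolic limits at $\pm\infty$ is Fredholm on bounded continuous functions, and its index is the difference of the two unstable dimensions \cite{P}. The characteristic exponents of $L$ are $w,0,-w-1/\delta,-1$ at $-\infty$, and $0,0,-1/\delta,-1$ at $+\infty$. In each list, two exponents are above $-\eta$ and two are below. So the index in $\cY^2$ is $0$.

If $L_\vartheta(u,v)=0$, then $\delta u'+u+v'+v$ is constant. The constant is $0$, as one sees at $+\infty$. Thus $(u,v,\delta u'+u)$ solves a linear system of order three, whose matrix converges exponentially at $-\infty$ to the Jacobian matrix of \eqref{ODE} at $(0,1,0)$. The only eigenvalue of this matrix in $[-\eta,+\infty)$ is $w$. The solutions which are $O(e^{-\eta z})$ at $-\infty$ therefore form a line, and they are asymptotic to multiples of $e^{wz}$ times the corresponding eigenvector. This gives the remaining statements.
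\end{proof}

\section{Transverse instability}\label{sec3}

\subsection{Proof of Theorem~\ref{th:main}}

The adjoint mode is built from a solution of the system
\begin{equation}\label{adj}
\delta\phi'=\phi-f\psi,\qquad\psi'=k\psi+h\phi,\qquad\hbox{where }\ h=\frac{\delta a'}\sigma-1=(\delta-1)\,\frac{a-\bar a}\sigma .
\end{equation}

\begin{lemma}\label{lem:adj}
System \eqref{adj} has a solution in $\R$ such that $0<\phi\le2f$ in a left neighborhood of $Z$, $\psi\to1$ as $z\to Z$, and $|\phi|+|\psi|=O(e^{2\eta z})$ at $-\infty$. If $Z<+\infty$, then $(\phi,\psi)=(0,1)$ in $[Z,+\infty)$.
\end{lemma}

The central step is the following comparison.

\begin{lemma}\label{lem:key}
The function $\zeta=\phi/\phi_0$ is positive and nonincreasing in $I$. It is strictly decreasing if $\delta>1$.
\end{lemma}

These two lemmas are proved in Section~\ref{sec32}. We first use them to compute $D$. Set
$$u^*(z)=\int_{-\infty}^z\phi,\qquad v^*=u^*+\psi,\qquad\langle(u,v)\rangle=\int(uu^*+vv^*).$$
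The functions $u^*,v^*$ and their first derivatives are bounded at $+\infty$ and are $O(e^{2\eta z})$ at $-\infty$. In particular, $\langle\cdot\rangle$ is a bounded linear form on $\cY^2$.

\begin{lemma}\label{lem:D}
One has $\langle LU\rangle=0$ for all $U\in\mathcal D$, and $\langle U_0\rangle<0$. The branch \eqref{defD} exists, with eigenfunctions in $\mathcal D$, and
\begin{equation}\label{Dformula}
D=\frac{\langle\mathsf MU_0\rangle}{\langle U_0\rangle}=1-\frac{\delta-1}2\Big(\bar N-\frac1{1+\delta\bar q}\Big),\qquad\hbox{where }\ \bar N=\frac{\int\phi}{\int p\,\phi},\quad\bar q=\frac{\int a'\phi}{\int a\,\phi}.
\end{equation}
Furthermore $\bar N\ge n$, with equality if $f$ is a multiple of $s_+^n$.
\end{lemma}

\begin{proof}
The first equation of \eqref{adj} says that $\delta(u^*)''-(u^*)'=-f\psi$. The second says that $\sigma(v^*)'=af\psi+\delta a'\phi$. Differentiating it gives
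$$\sigma(v^*)''+(af-\sigma)(v^*)'=-af'\sigma\psi+af\,(v^*)',$$
that is, $(v^*)''-(v^*)'=-af'\psi$. Integration by parts now yields $\langle LU\rangle=0$.

By \eqref{adj} and \eqref{abar},
$$\int af\psi=\int a(\phi-\delta\phi')=\int p\,\phi,\qquad(\sigma\psi)'=2af\psi-\sigma\psi+(1-a-b)\phi .$$
It follows that
$$\langle U_0\rangle=\int(1-a-b)\phi-\int\sigma\psi=-2\int p\,\phi<0,$$
and
$$\langle\mathsf MU_0\rangle-\langle U_0\rangle=(\delta-1)\int a'u^*=(\delta-1)\int(1-a)\phi .$$
By Lemma~\ref{lem:fred}, the range of $L$ is the kernel of $\langle\cdot\rangle$, and it does not contain $U_0$. The implicit function theorem therefore solves $(L-\kappa^2\mathsf M-\lambda)U=0$, $\langle U\rangle=\langle U_0\rangle$ for $(U,\lambda)$ near $(U_0,0)$, analytically in $\kappa^2$. Since $\lambda\langle U\rangle=-\kappa^2\langle\mathsf MU\rangle$, we obtain \eqref{defD} and \eqref{Dformula}.

Finally, apply $\langle\cdot\rangle$ to $L(0,b)=(-abf',\,abf'-af)$. This gives
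$$\int_INaf\psi=\int af\psi+\int p'u^*=\int p\,\phi+\int(1-p)\phi=\int\phi .$$
On the other hand, $Na\phi\le2bf'\to0$ as $z\to Z$, so that
$$\int_INaf\psi=\int_INa\,(\phi-\delta\phi')=\int_I\Big(Np+\delta a\,\frac{dN(b)}{dz}\Big)\phi\ge n\int p\,\phi$$
by (H2). Equality holds if $N$ is constant.
\end{proof}

We can now prove \eqref{Dbound}. Let $\delta>1$ and $q_0=\int_Ia'\phi_0/\int_Ia\phi_0$. This is an average of $q$, so $q_0=q(z_0)$ for some $z_0\in I$. Both $q$ and $\zeta$ are strictly decreasing, whence
$$\int a\phi\,(q-q_0)=\int_Ia\phi_0\,\big(q-q(z_0)\big)\big(\zeta-\zeta(z_0)\big)>0 .$$
With \eqref{q0}, this means that $\bar q>(n-1)/2$. Formula \eqref{Dformula} then gives
$$D<1-\frac{\delta-1}2\Big(n-\frac2{2+(n-1)\delta}\Big),$$
which is \eqref{Dbound}.

Assume now that $D<0$. For small $\kappa>0$, the eigenvalue $\lambda=\lambda(\kappa)$ is positive. Its eigenfunction $U$ is $O(e^{-\eta z})$ in $\R$. The characteristic exponents $\nu$ of \eqref{EV} at $-\infty$ solve
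$$\delta\nu^2+\nu=f(1)+\lambda+\delta\kappa^2\qquad\hbox{or}\qquad\nu^2+\nu=\lambda+\kappa^2 .$$
None of them lies in $[-\eta,0]$, so $U$ also decays exponentially at $-\infty$. This proves (i).

For (ii), we use the standard construction of unstable solutions \cite[Chapter~5]{H}. We work in the moving frame, with bounded uniformly continuous functions which are $2\pi/\kappa$-periodic in $y$. A perturbation $V$ of the front solves $V_t=\mathcal LV+\mathcal N(V)$. Here $\mathcal L$ generates an analytic semigroup, $\mathcal N(0)=0$, and $\mathcal N$ has Lipschitz constant $O(R^\alpha)$ on the ball of radius $R\le1$.

Without the terms containing $af'$, the operator $\mathcal L$ is triangular and its diagonal entries generate contraction semigroups. The omitted terms are relatively compact, since $af'\to0$ at $\pm\infty$. Hence the spectrum of $\mathcal L$ in the open right half-plane consists of isolated eigenvalues of finite multiplicity. Choose $\gamma\in(\lambda,(1+\alpha)\lambda)$ which is not the real part of one of them. The resulting exponential dichotomy provides a right inverse $\mathcal G$ of $\partial_t-\mathcal L$ on $t\le0$, bounded for the norm $\sup_{t\le0}e^{-\gamma t}\|\cdot\|_\infty$.

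Put $V_1=\varepsilon e^{\lambda t}\cos(\kappa y)U(z)$. For small $\varepsilon>0$, the map $V_2\mapsto\mathcal G\mathcal N(V_1+V_2)$ is a contraction of the ball of radius $\varepsilon$ for this norm. We get a solution $V=V_1+O(e^{\gamma t})$. It depends on $y$ at all sufficiently negative times, and we take one of them as the new origin of time. Let $(A,B)=(a,b)+V$. The maximum principle gives $\inf A(t)\ge\min\{0,\inf A(s)\}$ for $s<t$, and letting $s\to-\infty$ yields $A\ge0$. Then $\inf B(t)\ge\inf B(s)\to0$ in the same way. This completes the proof of Theorem~\ref{th:main}.\qed

\subsection{Proof of Lemmas~\ref{lem:adj} and~\ref{lem:key}}\label{sec32}

\begin{proof}[Proof of Lemma~\ref{lem:adj}]
We have $k+|h|f\le\delta f/\sigma$. By \eqref{tail}, there is $z_0<Z$ with $\int_{z_0}^\infty(k+|h|f)\le1/3$. On $[z_0,+\infty)$, consider the equations
$$\phi(z)=\frac1\delta\int_z^\infty e^{(z-s)/\delta}(f\psi)(s)\,ds,\qquad\psi(z)=1-\int_z^\infty(k\psi+h\phi).$$
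Since $f(b(z))$ is nonincreasing, the first one implies $|\phi|\le f\,\|\psi\|_\infty$. The second one is then a contraction for bounded continuous $\psi$, and its solution satisfies $|\psi-1|\le1/2$. This gives a solution of \eqref{adj} with the stated behavior near and beyond $Z$. We extend it to $\R$.

At $-\infty$, one has $k\to1+w$ and $hf\to\delta w(1+w)-f(1)$. The limiting matrix of \eqref{adj} has trace $1+w+1/\delta$ and determinant $w+1/\delta$. Its eigenvalues are $1$ and $w+1/\delta$, and both exceed $2\eta$. The decay at $-\infty$ follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
In $I$, put $\psi_0=e^z(\delta\sigma-(\delta-1)\ell)$. Then $\delta\phi_0'=\phi_0-f\psi_0$, so $(\phi_0,\psi_0)$ solves the first equation of \eqref{adj}. Using $(e^z\sigma)'=ke^z\sigma$ and $k\ell=aF/\sigma$, we find that its defect in the second equation is
$$R:=\psi_0'-k\psi_0-h\phi_0=(\delta-1)\,e^z\Big(\frac{\bar aF}\sigma-\ell+\ell'\sigma\Big).$$
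By \eqref{ell} and Lemma~\ref{lem:poho},
\begin{equation}\label{defect}
R\ge(\delta-1)\,e^z\ell\,\rho\ge0,
\end{equation}
and $R>0$ if $\delta>1$. The first inequality is an equality for power laws.

The Wronskian $W=\phi\psi_0-\phi_0\psi$ satisfies
\begin{equation}\label{wronsk}
W'=\Big(k+\frac1\delta\Big)W+R\,\phi,\qquad\zeta'=\frac{fW}{\delta\phi_0^2}.
\end{equation}
Let $m=e^{-(1+1/\delta)z}/\sigma$, so that $m'/m=-k-1/\delta$ and $(mW)'=mR\phi$. As $z\to Z$, the functions $m,\psi,\psi_0$ stay bounded while $\phi,\phi_0\to0$. Hence $mW\to0$.

Let $(z_1,Z)$ be the largest interval ending at $Z$ on which $\phi>0$. There $mW=-\int_z^ZmR\phi\le0$, and so $\zeta'\le0$, with strict inequalities if $\delta>1$. If $z_1$ were finite, this would give $\zeta(z_1)>0$, contradicting $\phi(z_1)=0$. Thus $z_1=-\infty$.
\end{proof}

\section{The case of power laws}\label{sec4}

This section contains the proof of Theorem~\ref{th:power}. Here $I=\R$ and $\bar N=n$. By \eqref{Dformula}, $D=1$ if $\delta=1$, and $D>1-n(\delta-1)/2$ if $\delta>1$. This proves the first assertion. For $n=2$, condition \eqref{crit} is $\delta(\delta-1)\ge3$, that is, $\delta\ge(1+\sqrt{13})/2$. The remaining assertion needs an upper bound for $\bar q$.

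\begin{lemma}\label{lem:cubic}
If $f$ is a multiple of $s_+^2$ and $1\le\delta\le40/17$, then $\bar q\le7/10$.
\end{lemma}

\begin{proof}
Since $bf=3F$, \eqref{PQ} gives $P'=(2q-1)a\phi_0$. As $q$ is decreasing and $P(\pm\infty)=0$, we have
\begin{equation}\label{Pbound}
0\le P\le2a\phi_0 .
\end{equation}
The first inequality means that $k\ge\frac32(1-r)$. So $\chi:=k-1+r$ satisfies $\chi\ge(1-r)/2$, in addition to $\chi\ge\rho$. Moreover $\sigma\ge\bar af$ by \eqref{rep}, that is, $r\ge\rho$. Therefore
\begin{equation}\label{chi}
3r+\chi\ge3r+\frac\rho4+\frac38(1-r)\ge\frac38+\frac{23}8\,\rho .
\end{equation}

Let $\xi=-\zeta'/\zeta=-fW/(\delta\phi\phi_0)\ge0$ and $d=1-1/\delta\le23/40$. The logarithmic derivatives of $f(b)$, $\phi_0$ and $\phi$ are $-2r$, $1-3r$ and $1-3r-\xi$. From \eqref{wronsk}, the equality in \eqref{defect}, and \eqref{chi}, we get
$$\xi'=(3r+\chi-d+\xi)\,\xi-d\rho\ge\Big(\xi-\frac15\Big)\Big(\xi+\frac{23}8\,\rho\Big).$$
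If $\xi>1/5$ at some point, then $\xi'\ge(\xi-1/5)^2$ from there on, and $\xi$ blows up at a finite point. This is impossible because $\phi>0$ in $\R$. Hence $\xi\le1/5$. By \eqref{Pbound}, $\zeta P$ vanishes at $\pm\infty$, and
$$\int(2a'-a)\phi=\int\zeta P'=\int\xi\,\zeta P\le\frac25\int a\,\phi .$$
This is the desired bound.
\end{proof}

For $n=2$ and $1\le\delta\le2.24$, it follows that
$$D\ge1-\frac{\delta-1}2\Big(2-\frac1{1+0.7\,\delta}\Big).$$
The right-hand side decreases with $\delta$. At $\delta=2.24$ it equals $1-2.56432/2.568>0$. Theorem~\ref{th:power} is proved.\qed

\section{Existence of cellular fronts}\label{sec5}

We assume that $D<0$ and prove Theorem~\ref{th:cell} by Krasnosel'skii's change of index argument \cite{Kr}. The index is computed in Section~\ref{sec51}, and the nonlinear problem is set up in Section~\ref{sec52}.

\subsection{An auxiliary compact operator}\label{sec51}

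Let $\beta=(1+\alpha)\eta$ and $\omega=\sqrt a\,e^{-\beta z}$. Since $2\beta<\min\{w,1/\delta\}$, the function $\omega$ decays exponentially at $\pm\infty$. Its logarithmic derivative $q/2-\beta$ is bounded, and $\delta(q'+q^2)+q=f$ implies
\begin{equation}\label{barrier}
\delta\omega''+\omega'-f\omega\le-\beta(1-2\delta\beta)\,\omega .
\end{equation}
For $c$ close to $1$, the function $\Omega(z)=\int_z^\infty\int_{-\infty}^xe^{c(s-x)}\omega(s)\,ds\,dx$ satisfies
\begin{equation}\label{Omega}
-\Omega''-c\,\Omega'=\omega,\qquad0<\Omega\le C\min\{1,e^{-\beta z}\}.
\end{equation}

For $\mu\ge0$ and $v\in\cY$, define $K(\mu)v=\tilde v$ by solving successively in $\cY$
\begin{equation}\label{defK}
\delta u''+u'-(f+\delta\mu)u=af'v,\qquad-\tilde v''-\tilde v'+\mu\tilde v=fu+af'v .
\end{equation}
Both scalar operators are invertible, since $e^{-\eta z}$ is a strict supersolution. Thus $K(\mu)$ is analytic in a neighborhood of $[0,+\infty)$, and $\|K(\mu)\|\to0$ as $\mu\to+\infty$. Also $|af'v|\le C\|v\|\,\omega$, so $|u|\le C\|v\|\,\omega$ and $|\tilde v|\le C\|v\|\,\Omega$. Hence $K(\mu)$ is compact, and its range consists of bounded functions.

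\begin{lemma}\label{lem:index}
For small $\mu>0$, the operator $K(\mu)$ has exactly one eigenvalue in $[1,+\infty)$. This eigenvalue is algebraically simple and larger than $1$.
\end{lemma}

\begin{proof}
Set $G=aNr$ in $I$, so that $fG=af'\sigma$. By (H2) and Lemma~\ref{lem:poho}, $G>0$ and $G'\ge0$.

\emph{Step 1: $K(0)$ has no eigenvalue in $(1,+\infty)$.} Such an eigenvalue, written as $1/\vartheta$, would give a nonzero $(u,v)\in\ker L_\vartheta$. We normalize it as in Lemma~\ref{lem:fred}, and set in $I$
$$\tau=\frac v{b'},\qquad S=\sigma\tau'=-(v'+v)-af\tau,\qquad g=(1-\vartheta)G\tau,\qquad X=u-a'\tau+g .$$
The equations $\delta u'+u+v'+v=0$ and $-(v'+v)'=fu+\vartheta af'v$ become
$$\delta X'+X=-hS+\delta g'+g,\qquad S'+kS=fX .$$
Let $J=\delta\phi X+\psi S$, and let $m$ be as in the proof of Lemma~\ref{lem:key}. By \eqref{adj},
\begin{equation}\label{J}
J'=\phi\,(\delta g'+g),\qquad\Big(\frac S{m\phi}\Big)'=\frac{fJ}{\delta m\phi^2}.
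\end{equation}
Both $J$ and $S/(m\phi)$ vanish at $-\infty$; for the latter, we use that $e^{-z}\phi$ is bounded away from $0$ there, by Lemma~\ref{lem:key}.

Near $-\infty$, we have $\tau>0$ and $\delta\tau'+\tau>0$. As long as these two inequalities hold, $\delta g'+g>0$. Then \eqref{J} gives $J>0$ and $S>0$, so that $\tau'>0$ and $\tau>1$. The two inequalities therefore hold in all of $I$, and $J$ is positive and increasing in $I$.

However, as $z\to Z$, the functions $fu$, $f\tau=-fv/\sigma$ and $fg=-(1-\vartheta)af'v$ tend to $0$. So does $v'+v$: when $Z$ is finite, this function is constant in $[Z,+\infty)$ and vanishes at $+\infty$. Since $\phi\le2f$ near $Z$, we get $J\to0$, a contradiction.

\emph{Step 2: the eigenvalue $1$ of $K(0)$ is algebraically simple.} Its eigenspace is $\R b'$, by Lemma~\ref{lem:fred}. Since $G\phi$ vanishes at both ends of $I$,
\begin{equation}\label{M2}
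\int af'\sigma\psi=\int_IG\,(\phi-\delta\phi')=\int_I(G+\delta G')\phi>0 .
\end{equation}
If $K(0)v=v+b'$, then $L(u,\tilde v)=(af'\sigma,-af'\sigma)$ in the notation \eqref{defK}. Applying $\langle\cdot\rangle$ contradicts \eqref{M2}.

\emph{Step 3: conclusion.} For small $\mu$, this eigenvalue continues to a simple real eigenvalue $\nu_\mu$ of $K(\mu)$, with an eigenfunction $v_\mu\to b'$. By Step~1 and the upper semicontinuity of the spectrum, no other eigenvalue lies in $[1,+\infty)$. The pair $U_\mu=(u,\tilde v)$ associated with $v_\mu$ tends to $U_0$ and satisfies
$$LU_\mu=\mu\,\mathsf MU_\mu+(\nu_\mu-1)\,(-af'v_\mu,\,af'v_\mu).$$
Applying $\langle\cdot\rangle$, we find
$$\lim_{\mu\to0^+}\frac{\nu_\mu-1}\mu=\frac{D\,\langle U_0\rangle}{\int af'\sigma\psi}>0,$$
because $D$ and $\langle U_0\rangle$ are both negative.
\end{proof}

By the analytic Fredholm theorem, the set $\Sigma$ of those $\mu\ge0$ for which $1$ is an eigenvalue of $K(\mu)$ is finite. For $\mu\notin\Sigma$, let $\iota(\mu)=\pm1$ according to whether the total algebraic multiplicity of the eigenvalues of $K(\mu)$ in $(1,+\infty)$ is even or odd. The function $\iota$ is locally constant. It equals $-1$ for small $\mu>0$ and $1$ for large $\mu$. Define $\kappa_*>0$ by $\kappa_*^2=\sup\{\mu:\iota(\mu)=-1\}$. We can then choose $\kappa_-<\kappa_*<\kappa_+$, arbitrarily close to $\kappa_*$, such that $j^2\kappa_\pm^2\notin\Sigma$ for all $j\ge1$ and
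\begin{equation}\label{jump}
\prod_{j\ge1}\iota(j^2\kappa_-^2)=-1,\qquad\prod_{j\ge1}\iota(j^2\kappa_+^2)=1 .
\end{equation}

\subsection{Proof of Theorem~\ref{th:cell}}\label{sec52}

Let $\cX$ be the space of continuous functions $v(z,y)$, even and $2\pi$-periodic in $y$, such that $(1+e^{\eta z})v$ is bounded. Put $\Delta_\kappa=\partial_z^2+\kappa^2\partial_y^2$, with $\kappa\in[\kappa_-,\kappa_+]$. For $(v,\gamma)$ in a small ball of $\cX\times\R$ and $c=1+\gamma$, solve successively
\begin{align*}
\big(\delta\Delta_\kappa+c\,\partial_z-f(b+v)\big)u&=a\big(f(b+v)-f(b)\big)-\gamma a',\\
-(\Delta_\kappa+c\,\partial_z)\,\tilde v&=(a+u)f(b+v)-af(b)+\gamma b',
\end{align*}
and define
$$T_\kappa(v,\gamma)=\Big(\tilde v,\ \gamma+\int_0^{2\pi}v(0,y)\,dy\Big).$$

Let us check the properties of this map. Since $|f(b+v)-f(b)|\le C(b+|v|)^\alpha|v|$, the first right-hand side is $O(\|(v,\gamma)\|\,\omega)$. By \eqref{barrier}, $\omega$ remains a strict supersolution for small $(v,\gamma)$. So the first equation has a unique solution $u=O(\omega)$. The second right-hand side is then $O(\|(v,\gamma)\|\,\omega)$ too, and by \eqref{Omega} there is a unique solution $\tilde v=O(\Omega)$.

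As $z\to-\infty$, $\tilde v$ converges to a constant and $\nabla\tilde v\to0$, at an exponential rate which is uniform in the parameters. Indeed, the mean of $\tilde v$ in $y$ is given by the double integral which defines $\Omega$, with the mean of the right-hand side in place of $\omega$. The other Fourier modes have characteristic exponents bounded away from $0$, and a source which decays exponentially. Together with $\beta>\eta$ and local elliptic estimates, this shows that $(v,\gamma,\kappa)\mapsto T_\kappa(v,\gamma)$ is compact with values in $\cX\times\R$. By uniqueness, it is also continuous. The same estimates show that $T_\kappa$ is differentiable at its fixed point $(0,0)$, with a remainder $O(\|(v,\gamma)\|^{1+\alpha})$.

Any fixed point gives a classical traveling solution $(A,B)=(a+u,b+v)$ of \eqref{RD}, with speed $c$ and, in the original variable $y$, period $2\pi/\kappa$. It tends to $(1,0)$ at $+\infty$ and to $(0,B_-)$ at $-\infty$, for some constant $B_-$. Integrating the sum of the two equations over a period cell gives $B_-=1$. The maximum principle then yields $A>0$ and $B>0$.

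The derivative $T_\kappa'(0,0)$ commutes with the Fourier projections in $y$. On the mode $\cos jy$, $j\ge1$, it acts as the restriction of $K(j^2\kappa^2)$ to the bounded functions of $\cY$. This restriction has the same nonzero eigenvalues and multiplicities as $K(j^2\kappa^2)$, since the range of the latter consists of bounded functions.

On the pairs $(v,\gamma)$ with $v$ independent of $y$, the map $T_\kappa$ does not depend on $\kappa$. A fixed point of its derivative in this subspace satisfies $L(u,v)=-\gamma U_0$ and $v(0)=0$. Since $\langle U_0\rangle\ne0$, we get $\gamma=0$. Then $v$ is a multiple of $b'$, whence $v=0$. In particular, $(0,0)$ is isolated among the fixed points which do not depend on $y$.

It follows that $1$ is not an eigenvalue of $T'_{\kappa_\pm}(0,0)$. By \eqref{jump}, the Leray--Schauder indices of $(0,0)$ for $T_{\kappa_-}$ and $T_{\kappa_+}$ are opposite. By homotopy invariance of the degree, every small sphere of $\cX\times\R$ centered at the origin contains a fixed point of $T_\kappa$ for some $\kappa\in[\kappa_-,\kappa_+]$. By the previous paragraph, this fixed point depends on $y$. Letting $\kappa_\pm\to\kappa_*$ and the radius tend to $0$ completes the proof.\qed

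\end{document}
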